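# On small solutions of Pell's equation and class numbers of Markoff surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent in two counting problems attached to quadratic forms, one posed by Hooley in 1984 and the other by Ghosh and Sarnak. For every fixed $\theta>1/2$, Pell's equation has a solution below $D^\theta$ for $X^{1/2+o(1)}$ values of $D\le X$. The class number of the Markoff surface of level $k$ is $O(|k|^\varepsilon)$ whenever $k-4$ is not a square. Both proofs rest on Vojta's height inequality, a proof of which has recently been announced.

## 1. Introduction

This paper treats two problems about class numbers. The first concerns indefinite binary quadratic forms. Gamburd, Ghosh, Sarnak and Whang [GGSW] found the average class number of indefinite ternary forms, and pointed out how poorly the binary average is understood. The obstacle is the unit. For a non-square $D>0$, let $\varepsilon_D=t_D+u_D\sqrt D$ be the least solution in positive integers of
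$$t^2-Du^2=1,$$
and let $h(D)$ be the number of proper classes of primitive forms of discriminant $4D$. By Dirichlet's formula
$$h(D)\log\varepsilon_D=2\sqrt D\,L(1,\chi_{4D}),\tag{1.1}$$
large class numbers come from small units. Hooley [Ho] was led to his conjecture $\sum_{D\le X}h(D)\sim cX(\log X)^2$ by studying
$$E_\theta(X)=\#\{D\le X:\ \varepsilon_D\le D^\theta\}.$$
He proved that $E_\theta(X)$ has order $X^{1/2}(\log X)^2$ for $1/2<\theta\le1$, and conjectured that this order persists for every fixed $\theta>1/2$.

Upper bounds have remained far from this. The estimate $E_\theta(X)=o(X)$ was proved for $\theta<3/2$ by Hooley, for $\theta<7/4$ by Fouvry and Jouve [FJ], and for $\theta<3$ by Reuss [Re]. Diao [Di] recently reached all $\theta$, with the bound $E_\theta(X)\ll X^{1-c/\theta^2}$. This exponent tends to the trivial one as $\theta$ grows. We obtain Hooley's exponent for every $\theta$.

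Our input is Vojta's inequality, stated as Theorem V in Section 2. It was conjectured in [Vo], and a proof was announced in December 2026 [OAI]. We have not checked that proof, and we therefore display the inequality as a hypothesis.

**Theorem 1.1.** *Assume Theorem V. For every fixed $\theta>1/2$,*
$$E_\theta(X)=X^{1/2+o(1)}\quad\text{as }X\to\infty .$$
*More precisely, for $1\le H\le X$ and $\varepsilon>0$,*
$$\#\{X\le D\le X+H:\ \varepsilon_D\le X^\theta\}\ll_{\theta,\varepsilon}H^{1/2}X^\varepsilon.\tag{1.2}$$

The second problem concerns the surfaces
$$V_k:\quad M(x,y,z)=x^2+y^2+z^2-xyz=k .$$
Their integral points are the symmetric integer $3\times3$ matrices with diagonal $(2,2,2)$ and determinant $2(4-k)$. The Markoff group is generated by the permutations of the coordinates, the changes of two signs, and the involution $z\mapsto xy-z$. Let $h_M(k)$ be the number of its orbits on $V_k(\mathbb Z)$. For generic $k$, Ghosh and Sarnak [GS] showed that $h_M(k)\ll|k|^{1/3+\varepsilon}$, and their computations led them to conjecture the bound $|k|^\varepsilon$.

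**Theorem 1.2.** *Assume Theorem V, and let $k$ be an integer such that $k-4$ is not a square. The number of points of $V_k(\mathbb Z)$ with coordinates at most $X$ in absolute value is $O_\varepsilon(X^\varepsilon)$, uniformly in $k$. In particular*
$$h_M(k)\ll_\varepsilon(1+|k|)^\varepsilon .$$

**Remark 1.3.** The condition on $k$ cannot be dropped from the point count. If $k=4+m^2$, then $V_k$ contains the line $(2,s,s+m)$.

Theorem 1.1 has two consequences for binary class numbers. First, the discriminants with a unit of polynomial size contribute to Hooley's sum at the conjectured exponent. For fixed $\theta>1/2$,

**(A)** $\displaystyle\qquad\sum_{D\le X,\ \varepsilon_D\le D^\theta}h(D)=X^{1+o(1)}.$

Second, we can count the real quadratic fields $K$ whose class number $h_K$ has the largest expected order in terms of the discriminant $\Delta_K$. For fixed $0<c<2e^\gamma$,

**(B)** $\displaystyle\qquad\#\Big\{K:\ \Delta_K\le X,\ h_K\ge c\,\frac{\sqrt{\Delta_K}\,\log\log\Delta_K}{\log\Delta_K}\Big\}=X^{1/2+o(1)}.$

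The lower bound in (B) is due to Lamzouri [La], who also gave an upper bound at the extreme value of the constant.

**Remark 1.4.** These results fall short of a power saving in the full sum $\sum_{D\le X}h(D)$. That would require $\theta$ to grow with $X$, and we have no useful control of the dependence on $\theta$. Diao's bound $O(X^{3/2}(\log X)^{-3/2}\sqrt{\log\log X})$ for the full sum is not improved here.

After the preliminaries, the paper has two parts, one for each theorem. In both we sort the points into clusters and apply Vojta's inequality to a large tuple from one cluster. This forces the cluster onto a curve of bounded degree. The use of fibre powers to obtain uniformity goes back to Caporaso, Harris and Mazur [CHM]. Silverman [Si] and McKinnon [McK] used Vojta's conjecture on blow-ups to show that points repel each other. Jeong, Oh and Park [JOP] recently counted elliptic curves by conductor in this way. Their clusters lie on a line, where a proper closed subset is finite. On a surface it can be a curve with many points, and the remaining work is to deal with these curves.

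In Part 1 such curves really occur: $D=n^2-1$ alone contributes about $X^{1/2}$ points. Bounding the points cluster by cluster therefore loses too much. Instead we form clusters modulo many different primes at once. As in Gallagher's larger sieve [Ga], a positive proportion of all pairs of points then share a cluster, and no pair shares two. A polynomial partition [GK] of bounded degree shows that this is impossible unless half of the points lie on a single curve. One curve can be handled by the determinant method [BoP, HB].

In Part 2 no curve carries many points. We prove this by a second application of Vojta's inequality, and by the Markoff descent on polynomial solutions.

## 2. Preliminaries for the proofs

For $\mathbf x\in\mathbb Z^m$ put $\|\mathbf x\|=\max(2,|x_1|,\dots,|x_m|)$. For a divisor $E$ on a smooth projective variety over $\mathbb Q$, we write $h_E=\sum_v\lambda_{E,v}$ for the Weil height and its local terms. We use the following standard facts.

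- If $E$ is effective, then off its support the sum of the $\lambda_{E,v}$ over any set of places is bounded below.
- For a rational function $J$, we have $\lambda_{\operatorname{div}J,\infty}=-\log|J|+O(1)$.
- If $E$ is big, then $h_E$ is bounded below outside a proper closed subset.

**Theorem V** ([OAI, Theorem A]; see [JOP, Theorem 2.2]). *Let $W$ be a smooth projective variety over $\mathbb Q$, let $B$ be a reduced normal crossings divisor on $W$, possibly empty, and let $L$ be ample. For every $\eta>0$ there is a proper closed subset $Z\subset W$ such that*
$$h_{K_W}(P)+\lambda_{B,\infty}(P)\le\eta\,h_L(P)+O(1)\qquad\text{for all }P\in W(\mathbb Q)\setminus Z.$$

The announced theorem is stronger, since it has truncated counting functions and allows algebraic points. We need only the form above.

Call a rational differential form of top degree on a variety $V$ *regular* if its pull-back to a resolution of singularities of $V$ has no poles. This does not depend on the resolution. For $V\subset\mathbb A^m$, the restriction of a form with polynomial coefficients is regular.

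**Lemma 2.1.** *Let $V\subset\mathbb A^m$ be an irreducible closed subvariety over $\mathbb Q$ of dimension $n\ge1$. Let*
$$\omega=J\,\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_n}{g_n},\qquad J,g_1,\dots,g_n\in\mathbb Q(V)^\times,$$
*be a non-zero regular form. For every $\eta>0$ there is a proper closed subset $Z\subset V$ such that $|J(\mathbf x)|\ge\|\mathbf x\|^{-\eta}$ at every integral point $\mathbf x$ of $V\setminus Z$.*

*Proof.* Let $\overline V$ be the closure of $V$ in $\mathbb P^m$, and let $H_\infty$ be the hyperplane at infinity. Choose a resolution $\pi:W\to\overline V$ and a reduced normal crossings divisor $B$ containing the supports of all the $\operatorname{div}g_i$. Put $K=\operatorname{div}\omega$, a canonical divisor on $W$. We discard a proper closed subset of $V$, so that $P=\pi^{-1}(\mathbf x)$ is defined, avoids all the divisors considered, and satisfies $h_L(P)\ll\log\|\mathbf x\|$.

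Since $\omega$ is regular, $K+a\pi^*H_\infty$ is effective for some $a$. Since $\mathbf x$ is integral, the local heights of $H_\infty$ at $\mathbf x$ vanish at all primes. Hence $\sum_p\lambda_{K,p}(P)\ge-O(1)$, and
$$h_K(P)\ge\lambda_{K,\infty}(P)-O(1).$$
The form $\bigwedge dg_i/g_i$ has at most simple poles, all along $B$. Thus $K+B-\operatorname{div}J$ is effective, and
$$-\log|J(\mathbf x)|\le\lambda_{K,\infty}(P)+\lambda_{B,\infty}(P)+O(1)\le h_K(P)+\lambda_{B,\infty}(P)+O(1).$$
By Theorem V, the right side is at most $\frac\eta2\log\|\mathbf x\|+O(1)$ outside a proper closed subset. Adding finitely many points to that subset absorbs the constant. ∎

The next lemma passes from tuples back to single points.

**Lemma 2.2.** *Let $S$ be an affine variety over $\mathbb Q$ and $A\subset S(\mathbb Q)$ a finite set. Suppose that a polynomial of degree at most $d$ over $\mathbb Q$ vanishes on $A^N$ but not on $S^N$. Then some polynomial of degree at most $d$ over $\mathbb Q$ vanishes on $A$ but not on $S$.*

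*Proof.* Let $R_d$ be the space of functions on $S$ given by such polynomials. If the restriction $R_d\to\mathbb Q^A$ were injective, so would be its $N$-th tensor power. The given polynomial defines a non-zero element of the kernel of that power. ∎

## 3. Part 1: Small solutions of Pell's equation

Fix $\theta\ge1$ and $0<\varepsilon\le1/4$. Implied constants may depend on both, and $X$ is large. Let $1\le H\le X$, and put
$$\mathcal P=\{(D,u_D):\ X\le D\le X+H,\ \varepsilon_D\le X^\theta\}\subset\mathbb R^2,\qquad Q=H^{1/2}X^\varepsilon .$$
Distinct points of $\mathcal P$ have distinct first coordinates. We shall show that $|\mathcal P|\ll QX^\varepsilon$.

### 3.1. Solutions in a residue class

**Proposition 3.1.** *There is a number $d=d(\theta,\varepsilon)$ with the following property. For every integer $q$ with $Q\le q\le X$ and every residue class modulo $q$, the points of $\mathcal P$ with $D$ in that class lie on a plane curve of degree at most $d$.*

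*Proof.* Put $N=\lceil3/\varepsilon\rceil$. In the space with coordinates $r,q$ and $e_i,u_i,t_i$ for $1\le i\le N$, consider the variety
$$V:\qquad t_i^2=1+(r+qe_i)u_i^2\qquad(1\le i\le N).$$
The right sides are distinct irreducible polynomials. So $V$ is irreducible, and it is finite over the affine space with coordinates $r,q,e_i,u_i$. The form
$$\omega=dr\wedge dq\wedge\bigwedge_{i=1}^N de_i\wedge(t_i\,du_i-u_i\,dt_i)$$
has polynomial coefficients, so it is regular.

Modulo $dr$, $dq$ and $de_i$ we have $t_i\,dt_i=(r+qe_i)u_i\,du_i$, and therefore $t_i\,du_i-u_i\,dt_i=du_i/t_i$. It follows that
$$\omega=J\,\frac{dr}r\wedge\frac{dq}q\wedge\bigwedge_{i=1}^N\frac{de_i}{e_i}\wedge\frac{du_i}{u_i},\qquad J=rq\prod_{i=1}^N\frac{e_iu_i}{t_i}.$$
Apply Lemma 2.1 with $\eta=1/(2\theta)$. The exceptional set $Z$ lies in the zero set of a non-zero polynomial $\Phi(r,q,\mathbf e,\mathbf u)$. Let $d$ be its degree, and let $\varphi(r,q)$ be a non-zero coefficient of $\Phi$ as a polynomial in $(\mathbf e,\mathbf u)$. None of these depends on $X$ or $H$.

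Now take $q$ and a residue class as in the statement. As $q$ is large, $\varphi(\cdot,q)$ is not the zero polynomial. Among the $d+1$ largest members of the class below $X$, choose $r$ with $\varphi(r,q)\ne0$. Let $A$ be the set of pairs $(e,u_D)$ with $(D,u_D)\in\mathcal P$ and $D=r+qe$. For these pairs,
$$0<e\le H/q+d+1\ll X^{1/2-\varepsilon},\qquad u_D/t_D<X^{-1/2}.$$

Each element of $A^N$ gives an integral point $\mathbf x$ of $V$ with $\|\mathbf x\|\ll X^\theta$ and
$$|J(\mathbf x)|\ll X^{2-N\varepsilon}\le X^{-1}.$$
Outside $Z$ we would have $|J(\mathbf x)|\gg X^{-1/2}$, so $\mathbf x\in Z$. Thus the non-zero polynomial $\Phi(r,q,\cdot,\cdot)$ vanishes on $A^N$. By Lemma 2.2, $A$ lies on a plane curve of degree at most $d$. The substitution $e=(D-r)/q$ finishes the proof. ∎

### 3.2. Solutions on one curve

Theorem V is not used in this subsection. The first lemma is a case of Heath-Brown's determinant method [HB], and we include the short proof.

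**Lemma 3.2.** *Let $G\in\mathbb Z[x,y]$ be absolutely irreducible, of bounded degree, with coefficients of size $X^{O(1)}$ and with $\deg_yG\ge2$. Then $G$ has $O(Q)$ integral zeros with $X\le x\le X+H$ and $|y|\le X^\theta$.*

*Proof.* We may take $G$ primitive and ignore its $O(1)$ singular points. At any other zero in the box, some partial derivative is a non-zero integer of size $X^{O(1)}$. It has $O(1)$ prime factors exceeding $Q$. So there is a set of $O(1)$ primes in $(Q,2Q]$ such that each zero is non-singular modulo one of them.

For such a prime $q$ there are $O(q)$ non-singular points modulo $q$. It suffices to show that $O(1)$ zeros reduce to each of them.

Fix $n$ with $\varepsilon(2n-1)>\theta+1$, and put $x_0=\lceil X\rceil$. Consider the determinant of the $2n$ functions
$$(x-x_0)^j,\quad(x-x_0)^jy\qquad(0\le j<n)$$
at $2n$ zeros with the same non-singular reduction. By Hensel's lemma, these functions are power series over $\mathbb Z_q$ in a parameter lying in $q\mathbb Z_q$. So the determinant is divisible by
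$$q^{0+1+\dots+(2n-1)}\ge H^{n(n-1)}X^{\varepsilon n(2n-1)}.$$
Its absolute value is at most $(2n)!\,H^{n(n-1)}X^{\theta n}$, and hence it vanishes.

All the zeros with this reduction therefore satisfy one non-trivial equation $a(x)+b(x)y=0$ of degree at most $n$. Since $\deg_yG\ge2$, Bézout's theorem bounds their number. ∎

**Proposition 3.3.** *A plane curve of degree at most $R$ contains $O_R(Q)$ points of $\mathcal P$.*

*Proof.* We may assume that the curve is given by an irreducible $G\in\mathbb C[x,y]$ and contains more than $R^2$ points of $\mathcal P$. By Cramer's rule, some non-zero integer polynomial of degree at most $\deg G$, with coefficients $X^{O(1)}$, vanishes at $R^2+1$ of these points. By Bézout's theorem it is proportional to $G$, so we take it for $G$.

A vertical line contains at most one point of $\mathcal P$, and the case $\deg_yG\ge2$ is Lemma 3.2. There remains $G=c(x)y-a(x)$ with $a$ and $c$ coprime. Here $a\ne0$, because $u_D>0$.

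Suppose that $c$ is not constant. Then $c(D)$ divides $a(D)$, and hence divides the resultant of $a$ and $c$. This is a non-zero integer of size $X^{O(1)}$, so the divisor bound leaves $O(X^\varepsilon)$ values of $D$.

Suppose that $c$ is constant. Then $(D,t_D)$ is a zero of
$$c^2y^2-c^2-x\,a(x)^2 .$$
This polynomial is absolutely irreducible, because $c^2+xa(x)^2$ has odd degree. Lemma 3.2 applies to it. ∎

### 3.3. Proof of Theorem 1.1

Put $P=|\mathcal P|$, and let $R$ be a large constant to be chosen. By Proposition A.1 there is a real polynomial $f\ne0$ of degree at most $R$ such that each cell, meaning each connected component of $\{f\ne0\}$, contains at most $C_0P/R^2$ points of $\mathcal P$. If half of the points lie on $f=0$, then $P\ll_RQ$ by Proposition 3.3. So assume that at least $P/2$ points lie in cells.

Let $T$ be the number of ordered pairs of distinct points of $\mathcal P$ that lie in a common cell. Then
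$$T\le C_0P^2/R^2.\tag{3.1}$$

We bound $T$ from below using the primes $q$ with $Q<q\le QX^\varepsilon$. For such a prime, sort the points lying in cells according to their cell and the residue of $D$ modulo $q$. By Proposition 3.1, each residue class lies on a curve of degree at most $d$. That curve meets at most $C_dR$ cells. So there are at most $C_dRq$ non-empty parts. By Cauchy's inequality, the number of ordered pairs of distinct points in a common part is at least
$$\frac{P^2}{4C_dRq}-P .$$

No pair is counted for two different primes, because $0<|D-D'|\le H<Q^2$. Also $\log Q\le\frac34\log X$, so Mertens' theorem gives
$$\sum_{Q<q\le QX^\varepsilon}\frac1q\ge\log(1+4\varepsilon/3)+o(1)\ge\varepsilon .$$
Summing over $q$, we find
$$T\ge\frac{\varepsilon P^2}{4C_dR}-PQX^\varepsilon.\tag{3.2}$$

The number $d$ does not depend on $R$, so we may fix $R\ge8C_0C_d/\varepsilon$. Then (3.1) and (3.2) give
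$$P\ll QX^\varepsilon=H^{1/2}X^{2\varepsilon}.$$
This proves (1.2).

Taking $H=X$ and summing dyadically, with $2\theta$ in place of $\theta$, gives $E_\theta(X)\ll X^{1/2+\varepsilon}$. In the other direction, $D=n^2-1$ has $\varepsilon_D<2n$. Hence $E_\theta(X)\gg X^{1/2}$ for every $\theta>1/2$. ∎

## 4. Class number estimates

*Proof of (A).* The upper bound follows from Theorem 1.1, formula (1.1) and $L(1,\chi_{4D})\ll\log D$. For the lower bound take $D=n^2-1$, for which Siegel's theorem gives $h(D)\gg D^{1/2-\varepsilon}$. ∎

*Proof of (B).* The lower bound is in [La]. For the upper bound we may assume $\Delta=\Delta_K>\sqrt X$. By Proposition A.4, after discarding $O(X^{1/2})$ fields we have $L(1,\chi_\Delta)\ll\log\log\Delta$. For a field counted in (B), the class number formula then shows that the regulator $R_K$ is $O_c(\log\Delta)$.

The order $\mathbb Z[\sqrt\Delta]$ has conductor $2$ in $K$, so $\log\varepsilon_\Delta\le6R_K$. Hence $\Delta$ is counted by $E_\theta(X)$ for some $\theta=\theta(c)$, and Theorem 1.1 applies. ∎

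## 5. Part 2: Integral points on curves

The curves that arise on $V_k$ have bounded degree, but they vary with $k$ and with the cluster. We therefore need a bound that is uniform in the curve.

**Proposition 5.1.** *Let $C\subset\mathbb A^3$ be a curve of degree at most $d$, irreducible over $\mathbb Q$. Suppose that there is no non-constant morphism $\mathbb A^1\to C$ over $\mathbb Q$. Then $C$ has $O_{d,\varepsilon}(X^\varepsilon)$ integral points $\mathbf x$ with $\|\mathbf x\|\le X$.*

*Proof.* We may assume that $C$ has more than $d^2$ such points. It is then geometrically irreducible. The polynomials of degree at most $d$ that vanish at $d^2+1$ of the points cut out $C$ as a set. They have a basis with integer coefficients of size $X^{O(1)}$. We list these coefficients, padded with zeros, as a vector $b\in\mathbb Z^m$, where $m$ depends only on $d$. We write $C=C_b$.

By Noetherian induction, it suffices to prove the following for each irreducible closed subset $Y_0\subset\mathbb A^m$: the bound holds for all $b$ in some dense open subset $Y\subset Y_0$. In particular we may shrink $Y$ finitely many times.

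We may assume that the set cut out over the generic point of $Y_0$ is a geometrically irreducible curve. Otherwise no $b$ in a small enough $Y$ occurs. Take the normalization of this curve and its smooth completion, and spread them out. We obtain:

- a smooth affine variety $Y=Y_0\cap\{\varphi\ne0\}$, with $\varphi$ an integer polynomial;
- a smooth projective family $\mathcal C\to Y$ of geometrically connected curves of genus $g$;
- an open subset $\mathcal C^\circ\subset\mathcal C$ that omits $s\ge1$ geometric points from each fibre;
- a finite morphism $\nu:\mathcal C^\circ\to\mathbb A^3\times Y$ whose fibre at $b$ is the normalization of $C_b$.

We may suppose that $Y$ has a rational point, so that it is geometrically irreducible. We ignore the $O(1)$ singular points of $C_b$. Every other integral point lifts to a unique point of $\mathcal C_b^\circ(\mathbb Q)$, and the lift has logarithmic height $O(\log X)$ because $\nu$ is finite.

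If $g=0$ and $s=1$, then $\mathcal C^\circ_b\cong\mathbb A^1$ over $\mathbb Q$, which is excluded. Two cases remain.

*The case $g=0$, $s\ge2$.* Over a finite extension of $\mathbb Q(Y)$, the generic fibre carries a function $w$ of degree one whose zero and pole both lie outside $\mathcal C^\circ$. Since $\nu$ is finite, $w$ and $1/w$ satisfy monic equations over $\mathbb Q(Y)[x_1,x_2,x_3]$.

After shrinking $Y$, we can specialize these at $b$. We obtain a number field $F$ of bounded degree, a function $w$ of degree one on $\mathcal C_b$ over $F$, and an integer $0<c\le X^{O(1)}$. At each of our points $P$, both $cw(P)$ and $c/w(P)$ are algebraic integers of $F$ with all conjugates of size $X^{O(1)}$.

The ideal $(cw(P))$ divides $(c^2)$, which leaves $O(X^{\varepsilon/2})$ ideals. Two values of $cw(P)$ that generate the same ideal differ by a unit whose logarithmic embedding has size $O(\log X)$. By Northcott's theorem, a box of side $1$ in the logarithmic space contains $O(1)$ units, uniformly in $F$. So each ideal accounts for $(\log X)^{O(1)}$ values. As $w$ is injective, the bound follows.

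*The case $g\ge1$.* Fix a smooth projective compactification $\overline Y$ of $Y$. There is a constant $C_1$ such that all our $b$ satisfy
$$-h_{K_{\overline Y}}(b)\le C_1\log X .$$
Choose $N$ with $(N-2)\varepsilon>C_1+2$.

The fibre power $\mathcal C^N_Y$ is smooth. Choose a smooth projective compactification $W$ of it that maps to $\overline Y$, and in which the closure of the diagonal $P_1=\dots=P_N$ is smooth. Let $W'$ be the blow-up of $W$ along this closure, with exceptional divisor $E$, and let $L$ be ample on $W'$. The diagonal has codimension $N-1$. Suppressing pull-backs, we have
$$K_{W'}=K_{W/\overline Y}+K_{\overline Y}+(N-2)E .$$

The general fibre of $W\to\overline Y$ has geometric genus $g^N>0$. By Proposition A.2, $K_{W/\overline Y}$ is pseudo-effective, and so $K_{W/\overline Y}+\eta L$ is big for every $\eta>0$. Apply Theorem V on $W'$ with $B$ empty. Outside a proper closed subset $Z\supset E$ we get
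$$(N-2)h_E\le-h_{K_{\overline Y}}(b)+2\eta h_L+O(1).$$
On $N$-tuples of our points, $h_L\ll_N\log X$. Taking $\eta$ small in terms of $N$, we find that every such tuple outside $Z$ satisfies
$$(N-2)h_E\le(C_1+1)\log X+O(1).\tag{5.1}$$

Shrink $Y$ so that $Z$ contains no fibre over $Y$. Given $b$, choose a prime $q\in(X^\varepsilon,2X^\varepsilon]$ not dividing $\varphi(b)$. For large $X$, all the schemes above have good reduction at $q$ near $b$. In particular $\mathcal C_b$ has good reduction, with $O(q)$ points over $\mathbb F_q$.

Let $A$ be the set of our points with a given reduction. A tuple in $A^N$ that is not on the diagonal meets the diagonal modulo $q$. Hence $\lambda_{E,q}\ge\log q$, and
$$h_E\ge\varepsilon\log X-O(1).$$
This is incompatible with (5.1). So every tuple in $A^N$ lies in the image of $Z$.

That image is contained in the zero set of a polynomial of bounded degree which, after shrinking $Y$ once more, does not vanish on $C_b^N$. Lemma 2.2 and Bézout's theorem give $|A|=O(1)$. The total number of points is $O(q)=O(X^\varepsilon)$. ∎

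## 6. Markoff surfaces

### 6.1. Polynomial solutions and descent

**Lemma 6.1.** *Suppose that $x,y,z\in\mathbb Q[s]$ are not all constant and that $M(x,y,z)=k$. Then $k-4$ is a square.*

*Proof.* Give all constants degree $0$. Use the Markoff group to make the sum of the degrees minimal, with $\deg x\le\deg y\le\deg z$.

Suppose that $x$ is not constant. The leading term of $xyz$ must cancel against $z^2$, so $\deg z=\deg x+\deg y$. The identity $z(xy-z)=x^2+y^2-k$ then shows that $\deg(xy-z)<\deg z$. This contradicts minimality.

So $x=c$ is constant, and $y^2-cyz+z^2=k-c^2$. If $c=\pm2$, then $k-4=(y\mp z)^2$. Otherwise the left side is a product of two independent linear forms over $\mathbb Q(\sqrt{c^2-4})$. If $k\ne c^2$, both factors would be constant, which is impossible. So $k=c^2$ and one factor vanishes. Since $y$ and $z$ have rational coefficients and are not both zero, $c^2-4=k-4$ is a square. ∎

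The next lemma is the classical Markoff descent; compare [GS].

**Lemma 6.2.** *If $k-4$ is not a square, every orbit in $V_k(\mathbb Z)$ contains a point with coordinates at most $|k|+9$ in absolute value.*

*Proof.* Take a point of the orbit with $|x|+|y|+|z|$ minimal, arranged so that $0\le x\le y\le|z|$. The value $x=2$ would make $k-4$ a square. If $x\le1$ or $z<0$, then $k\ge3z^2/4$.

In the remaining case $x\ge3$ and $z>0$, and minimality gives $z\le xy/2$. In this range $M$ decreases with $z$, so
$$k\le M(x,y,y)=x^2-(x-2)y^2\le9-y^2 .$$
Hence $z\le y^2/2\le|k|+9$. ∎

### 6.2. Proof of Theorem 1.2

By Lemma 6.2 it suffices to prove the point count. We may assume that $X$ is large and that $|k|\le4X^3$. By symmetry we consider only points with $|x|\le|y|\le|z|\le X$. We discard the $O(1)$ points with $y=0$ or $|z|\le2$. The others satisfy
$$|2x-yz|\ge|yz|/3.\tag{6.1}$$
Sort them according to the sign of $y$ and the position of $\log|y|$ in intervals of length $X^{-\varepsilon}$. This gives $O(X^\varepsilon\log X)$ clusters. We claim that each cluster $A$ lies on a curve in $V_k$ whose degree is bounded in terms of $\varepsilon$.

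Fix $N>1+5/\varepsilon$, and let $V\subset\mathbb A^{3N}$ be defined by
$$M(x_1,y_1,z_1)=\dots=M(x_N,y_N,z_N).$$
Write $\kappa$ for the common value, as a function on $V$. The map $M:\mathbb A^3\to\mathbb A^1$ is flat, and its fibres are geometrically irreducible. They are smooth except for ordinary double points on $V_0$ and $V_4$. So $V$ is an irreducible complete intersection. By Proposition A.3, applied to one factor at a time, it has rational singularities.

The form
$$\omega=d\kappa\wedge\bigwedge_{i=1}^N\frac{dy_i\wedge dz_i}{2x_i-y_iz_i}$$
generates the dualizing sheaf of $V$, and is therefore regular. Apply Lemma 2.1 with $\eta=1$, taking for the $g_j$ the functions
$$\kappa,\qquad y_1,\qquad y_i-y_1\ \ (2\le i\le N),\qquad z_i\ \ (1\le i\le N).$$
Then
$$J=\pm\,\kappa\prod_{i=1}^N\frac{y_iz_i}{2x_i-y_iz_i}\ \prod_{i=2}^N\frac{y_i-y_1}{y_i}.$$

By (6.1), on $A^N$ we have $|J|\ll X^{3-(N-1)\varepsilon}\le X^{-2}$. So $A^N$ lies in the exceptional set $Z$. Fix a polynomial that vanishes on $Z$ but not on $V$. It vanishes identically on $V_k^N$ for only finitely many $k$. For every other $k$, Lemma 2.2 proves the claim. For each of the finitely many remaining $k$, repeat the argument with $V_k^N$ in place of $V$, omitting $\kappa$ and $d\kappa$.

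Each cluster thus lies on $O_\varepsilon(1)$ irreducible curves of bounded degree in $V_k$. By Lemma 6.1, none of them receives a non-constant morphism from $\mathbb A^1$ over $\mathbb Q$. By Proposition 5.1, each contains $O(X^\varepsilon)$ of our points. The total is $O(X^{2\varepsilon}\log X)$, uniformly in $k$. ∎

## Appendix A. Results used in the proofs

**Proposition A.1** (Guth and Katz [GK]). *There is an absolute constant $C_0$ with the following property. For any $P$ points in $\mathbb R^2$ and any $R\ge1$, there is a real polynomial $f\ne0$ of degree at most $R$ such that each connected component of $\{f\ne0\}$ contains at most $C_0P/R^2$ of the points.*

A plane curve of degree at most $d$ meets at most $C_dR$ of these components. Indeed, its irreducible components not contained in $f=0$ meet $f=0$ in at most $dR$ points. Removing these points cuts their real locus into $O_d(R)$ connected pieces.

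**Proposition A.2** (Berndtsson and Păun [BeP]). *Let $W\to Y$ be a surjective morphism of smooth complex projective varieties. If the general fibre has a non-zero holomorphic form of top degree, then $K_{W/Y}$ is pseudo-effective.*

**Proposition A.3** (Elkik [El]). *Let $V\to Y$ be a flat morphism of varieties in characteristic zero. If $Y$ and all the fibres have rational singularities, then so does $V$.*

On a variety with rational singularities, every section of the dualizing sheaf pulls back to a form without poles on any resolution.

**Proposition A.4** (see Granville and Soundararajan [GrS, §2]). *For all but $O(X^{1/2})$ fundamental discriminants $0<\Delta\le X$, one has $L(1,\chi_\Delta)\ll\log\log X$.*
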